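\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tu}{\tilde u}
\newcommand{\tq}{\tilde q}
\newcommand{\tn}{\tilde n}
\newcommand{\tG}{\tilde G}
\newcommand{\tU}{\tilde U}

\begin{document}

\title{A short proof of local well-posedness for the Euler--Riesz system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local well-posedness theorem of Choi and Jeong for the Euler--Riesz system. When the sound speed and the square root of the density are both kept as unknowns, the system has an energy with constant coefficients. One estimate for the difference of two solutions then gives a priori bounds, uniqueness and existence, in the pressureless, isothermal and isentropic cases at once. The range of adiabatic exponents grows from $[1,\frac53]$ to $[1,2]$, and the pressureless case needs one derivative less. We also show that the original statement needs two corrections in the whole space, and we prove it in all remaining cases.
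\end{abstract}

\section{Introduction}

\subsection{The system and earlier work}

We consider the Cauchy problem for the \textit{Euler--Riesz} system
\begin{equation}\label{eq:ER}
\left\{
\begin{aligned}
&\rd_t\rho+\nb\cdot(\rho u)=0,\\
&\rd_t u+u\cdot\nb u+c_p\gamma\rho^{\gamma-2}\nb\rho=c_K\Lambda^{\alpha-d}\nb\rho
\end{aligned}
\right.
\end{equation}
for a density $\rho>0$ and a velocity $u$ on $\Omega=\R^d$ or $\T^d$. Here $d\ge1$, $\Lambda=(-\Delta)^{1/2}$, $d-2\le\alpha<d$, $c_p\ge0$ and $\gamma\ge1$. The force attracts if $c_K>0$ and repels if $c_K<0$, and $\alpha=d-2$ gives the Euler--Poisson system. The pressureless repulsive system is a mean-field limit of Newtonian particles, as long as it has a regular solution \cite[Appendix A]{Se}.

Such solutions were constructed by Choi and Jeong \cite{CJ}, whose paper is still the reference for the local theory; see for instance \cite{AT,Ch}. The difficulty is that the force may lose almost a full derivative. They handle the cases $c_p=0$ and $c_p>0$ with different weighted energies, using weighted Gagliardo--Nirenberg inequalities, a commutator estimate from \cite{CCCGW}, and viscous approximation.

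Later work is aimed mostly at global solutions. Danchin and Ducomet \cite{DD} treat $c_p>0$ and $\alpha\le d-1$, where no derivative is lost. Choi and Jung \cite{CJu} study the damped pressureless system with weighted energies. Closest to the present paper is the work of Choi, Jung and Lee \cite{CJL}, who found that the unknown $\sqrt\rho$ removes the weights when $c_p=0$. For $c_p>0$ and $\alpha>d-1$ they still use weighted energies, and in the attractive case they iterate weighted corrections, following \cite{CJL2}.

We write
\[
\sigma=\frac{d-\alpha}2\in(0,1],\qquad \theta=\frac{\gamma-1}2,\qquad \mu=\gamma c_p,\qquad n=2\sqrt\rho,\qquad
q=\begin{cases}\rho^\theta/\theta&\text{if }\gamma>1,\\ \ln\rho&\text{if }\gamma=1.\end{cases}
\]
All densities below have $\nb\rho\in L^2$, and $\Lambda^{-2\sigma}$ acts on $\nb\rho$ as the multiplier $|\xi|^{-2\sigma}$, $\xi\ne0$. Constants may depend on the parameters in \eqref{eq:ER} and on the Sobolev indices, and $A\simeq B$ means $C^{-1}A\le B\le CA$.

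\subsection{Main results}

Let $m>\frac d2+1$ be real, and let
\[
\omega(\rho)=\sup_{|x-y|\le1}|\ln\rho(x)-\ln\rho(y)|\le\nrm{\nb\ln\rho}_{L^\infty}.
\]
We distinguish two cases, and define an index $s$ and a class $Z^m$ in each.
\begin{enumerate}
\item \textit{Pressureless and repulsive case:} $c_p=0$, $c_K<0$. We put $s=m+\sigma$ and
\[
\nrm{(u,\rho)}_{Z^m}=\nrm{u}_{H^s}+\nrm{\nb n}_{H^{m-1}}+\nrm{\rho}_{L^\infty}+\omega(\rho).
\]
\item \textit{Pressure case:} $c_p>0$, $1\le\gamma\le2$, $c_K\in\R$. We put $s=m$ and
\[
\nrm{(u,\rho)}_{Z^m}=\nrm{u}_{H^s}+\nrm{q}_{H^m}+\nrm{\rho}_{L^\infty}+\omega(\rho).
\]
\end{enumerate}
The classes used in \cite{CJ} for these two cases are given by
\begin{align*}
\nrm{(u,\rho)}_{X^m}&=\nrm{u}_{H^{m+\sigma}}+\sum_{0<|\nu|\le m}\nrm{\rho^{-1/2}\rd^\nu\rho}_{L^2}+\nrm{\rho}_{L^\infty}+\nrm{\nb\ln\rho}_{L^\infty},\\
\nrm{(u,\rho)}_{Y^m}&=\nrm{u}_{H^m}+\nrm{q}_{H^m}+\nrm{\nb\ln\rho}_{L^\infty}.
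\end{align*}
In $X^m(\R^d)$ the index is an integer, while $X^m(\T^d)$ means $u\in H^{m+\sigma}$, $0<\rho\in H^m$ for any real $m$. Both $X^m$ and $Y^m$ are contained in the corresponding $Z^m$; for $X^m$ this follows from Lemma \ref{lem:power}.

\begin{maintheorem}[Local well-posedness]\label{thm:1}
In either case, let $m>\frac d2+1$, let $(u_0,\rho_0)\in Z^m$, and assume that
\begin{equation}\label{eq:F}
c_K\Lambda^{-2\sigma}\nb\rho_0\in L^2.
\end{equation}
Then for some $T>0$ the system \eqref{eq:ER} has a unique classical solution in $L^\infty(0,T;Z^m)$ with these data. Moreover:
\begin{enumerate}
\item In the pressureless case, if $(u_0,\rho_0)\in X^m$ and $m>\frac d2+2$, the solution belongs to $L^\infty(0,T;X^m)$.
\item In the pressure case, if $(u_0,\rho_0)\in Y^m$, the solution belongs to $L^\infty(0,T;Y^m)$ provided that $\Omega=\T^d$, or $\gamma=1$, or $m>\frac d2+2$.
\end{enumerate}
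\end{maintheorem}

The well-posedness theorem \cite[Theorem 1]{CJ} assumes $m>\frac d2+2$ in the first case and $\gamma\le\frac53$ in the second. It is contained in Theorem \ref{thm:1}, except that it mentions neither \eqref{eq:F} nor the proviso in item 2.\footnote{All comparisons are with the arXiv version of \cite{CJ} from September 2020. That paper also gives blow-up criteria, which rest on a separate argument and are not treated here.} Neither is a restriction on $\T^d$. On $\R^d$ the statement is false without them.

\begin{maintheorem}[Necessity of the two conditions]\label{thm:2}
Let $\Omega=\R^d$.
\begin{enumerate}
\item The data of any solution in $L^\infty(0,T;Z^m)$ satisfy \eqref{eq:F}. This condition does not follow from $(u_0,\rho_0)\in X^m$ or $Y^m$.
\item In the pressure case with $\gamma>1$ and $\frac d2+1<m\le\frac d2+2$, for every $c_K$ and $\alpha$ there are data in $Y^m$ which have no solution in $L^\infty(0,T;Y^m)$ for any $T>0$. They satisfy \eqref{eq:F} whenever any data in $Y^m$ do.
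\end{enumerate}
\end{maintheorem}

In the range of item 2, Theorem \ref{thm:1} still gives a unique solution with $(u,q)\in L^\infty(0,T;H^m)$ for all data in $Y^m$ satisfying \eqref{eq:F}. Only the bound on $\nb\ln\rho$ has to be replaced by a bound on $\omega(\rho)$.

\subsection{Ideas of the proof}

\noindent\textbf{Two variables for one density.} The variable $q$ is the symmetrizing variable of Makino, Ukai and Kawashima \cite{MUK}, and $n$ is the same variable for $\gamma=2$. Tested against $u$ in $H^r$, the Riesz force is, up to a smooth term, the pressure force for $\gamma=2$ tested in $H^{r-\sigma}$. We therefore keep $q$ and $n$ together, each with its own transport equation, and use the energy
\[
\nrm{u}_{H^r}^2+\mu\nrm{q}_{H^r}^2-c_K\nrm{n}_{H^{r-\sigma}}^2 .
\]
The usual cancellation for symmetric hyperbolic systems now occurs twice, once in $H^r$ and once in $H^{r-\sigma}$. For $\mu=0$ this is the energy of \cite{CJL}. The idea of a correction of order $r-\sigma$ with coefficient $-c_K$ is from \cite{CJ}, and their weighted correction agrees with ours to leading order. The gain from writing it in terms of $n$ is that there is no weight to differentiate in time or to commute with $\Lambda^{-\sigma}$.

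\medskip
\noindent\textbf{One estimate.} We estimate only differences of solutions. Comparing a solution with its translates gives the a priori bound, comparing two solutions gives uniqueness, and comparing two approximations gives existence.

\medskip
\noindent\textbf{Decay of the density.} If $\omega(\rho)<\infty$, then $\rho$ is comparable to a constant on each unit cube. Powers of $\rho$ can then be compared by the ordinary chain rule estimate, and no weighted interpolation inequality is needed.

\medskip
The other tools are classical: a product and commutator bound of the type used in \cite{Ka,KP}, which we prove, Moser's composition estimate, Nirenberg's difference quotients, and the semi-Galerkin scheme familiar from inhomogeneous viscous fluids \cite{AKM}.

\subsection{Organization of the paper}

Section \ref{sec:lin} contains the difference estimate, and Section \ref{sec:wp} the proof of Theorem \ref{thm:1}. Theorem \ref{thm:2}, which is not used in that proof, is proved in Section \ref{sec:nec}.

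\section{Linear analysis}\label{sec:lin}

Let $\lambda\ge1$ be a parameter, to be fixed in Lemma \ref{lem:coer}. Constants in this section may depend on it. Set
\[
\brk{\xi}=(\lambda^2+|\xi|^2)^{1/2},\qquad J=(\lambda^2-\Delta)^{1/2},\qquad \brk{f,g}_r=\int_\Omega J^rf\cdot J^rg\,dx .
\]
The associated norm $\nrm{\cdot}_r$ is equivalent to that of $H^r$. For coefficients, which need not decay, we write $[a]_p=\nrm{a}_{L^\infty}+\nrm{\nb a}_{p-1}$.

\begin{lemma}\label{lem:skew}
Let $p>\frac d2+1$ and $|r|\le p-1$. Then
\begin{align}
\nrm{af}_r+\nrm{f\nb a}_r&\le C[a]_p\nrm{f}_r&&(f\in H^r),\label{eq:prod}\\
|\brk{f,a\rd_jg}_r+\brk{a\rd_jf,g}_r|&\le C[a]_p\nrm{f}_r\nrm{g}_r&&(f,g\in H^{r+1}).\label{eq:skew}
\end{align}
\end{lemma}

\begin{proof}
Put $\kappa=p-1>\frac d2$, $\tau=\brk{\xi}/\brk{\eta}$ and $\Theta=\max(\tau,\tau^{-1})^\kappa$. As $\brk{\cdot}$ is $1$-Lipschitz,
\[
\Theta\le C+C|\xi-\eta|^\kappa\big(\brk{\xi}^{-\kappa}+\brk{\eta}^{-\kappa}\big).
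\]
Hence the kernel $\Theta\,|\widehat{\nb a}(\xi-\eta)|$ is at most the sum of an $L^1$ convolution kernel and a Hilbert--Schmidt kernel. It defines an operator on $L^2$ of norm at most $C\nrm{\nb a}_\kappa$.

On the Fourier side, $J^r(\nb a)J^{-r}$ and $[J^r,a]J^{1-r}$ have, up to a constant, the kernels
\[
\tau^r\,\widehat{\nb a}(\xi-\eta)\qquad\text{and}\qquad(\tau^r-1)\brk{\eta}\,\hat a(\xi-\eta).
\]
(The smooth factor $\tau^r-1$ vanishes at $\xi=\eta$, so the second kernel involves only the function $\widehat{\nb a}\in L^2$.) We have $\tau^r\le\Theta$. Considering $\tau\in[\frac12,2]$ and its complement separately, we also get
\[
|\tau^r-1|\brk{\eta}\le C\Theta|\tau-1|\brk{\eta}\le C\Theta|\xi-\eta|.
\]
So both operators are bounded, that is,
\[
\nrm{f\nb a}_r\le C[a]_p\nrm{f}_r,\qquad \nrm{[J^r,a]f}_0\le C[a]_p\nrm{f}_{r-1}.
\]
Writing $J^ra=aJ^r+[J^r,a]$ gives \eqref{eq:prod}. It also reduces \eqref{eq:skew} to bounding $\int a\,\rd_j(J^rfJ^rg)\,dx=-\int\rd_ja\,J^rfJ^rg\,dx$, and $\nrm{\nb a}_{L^\infty}\le C[a]_p$.
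\end{proof}

We now rewrite \eqref{eq:ER}. Let $a=\rho^\theta$, which equals $\theta q$ or $1$, and let $b=\sqrt\rho=n/2$. Then $\rho^{\gamma-2}\nb\rho=a\nb q$ and $\nb\rho=b\nb n$. We separate the smooth part of the force by setting
\[
G=c_K(\Lambda^{-2\sigma}-J^{-2\sigma})\nb\rho,\qquad M=-c_K(\Lambda^{-2\sigma}-J^{-2\sigma})\nb\,\mathrm{div}.
\]
Since $\sigma\le1$,
\begin{equation}\label{eq:symb}
0\le|\xi|^{-2\sigma}-\brk{\xi}^{-2\sigma}\le\lambda^2|\xi|^{-2}\brk{\xi}^{-2\sigma},
\qquad\text{and so}\qquad \nrm{Mf}_r\le C\nrm{f}_{r-\sigma}.
\end{equation}
The continuity equation implies
\begin{equation}\label{eq:cont}
\rd_tq+u\cdot\nb q+a\nb\cdot u=0,\qquad \rd_tn+u\cdot\nb n+b\nb\cdot u=0,\qquad \rd_tG=M(b^2u).
\end{equation}
The velocity equation is the case $w=0$ of
\begin{equation}\label{eq:vel}
\rd_tu=\cR+w,\qquad \cR:=-u\cdot\nb u-\mu a\nb q+c_KJ^{-2\sigma}(b\nb n)+G.
\end{equation}
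The error $w$ will account for approximation. When $\mu=0$, the variable $q$ and its equation are omitted throughout. We measure $U=(u,q,n,G)$ by
\[
S(U)=\nrm{u}_s+\nrm{q}_s+[n]_m+\nrm{G}_s.
\]
By \eqref{eq:prod} and the Leibniz rule, $\nrm{bf}_m\le C[b]_m\nrm{f}_m$. Hence \eqref{eq:prod} and \eqref{eq:symb} give
\begin{equation}\label{eq:dt}
\nrm{\rd_tG}_s\le C[n]_m^2\nrm{u}_s,\qquad\text{and}\qquad
\nrm{\cR}_{s-1}+\nrm{\rd_tq}_{s-1}+\nrm{\rd_tn}_{m-1}\le C(R)\quad\text{if }S(U)\le R.
\end{equation}
For any quadruple $\tU=(\tu,\tq,\tn,\tG)$, define
\begin{align*}
\cE_r(\tU)&=\nrm{\tu}_r^2+\mu\nrm{\tq}_r^2-c_K\nrm{\tn}_{r-\sigma}^2+\nrm{\tG}_r^2,\\
\cN_r(\tU)&=\nrm{\tu}_r^2+\mu\nrm{\tq}_r^2+\nrm{\tn}_{r-\sigma}^2+\nrm{\tG}_r^2 .
\end{align*}

\begin{proposition}[Difference estimate]\label{prop:diff}
For $i=1,2$, let $U_i$ solve \eqref{eq:cont}--\eqref{eq:vel} on a compact time interval, with $S(U_i)\le R$ and $w_i\in L^\infty_tH^{s-1}$. Let $\tU=U_1-U_2$ and $\tilde w=w_1-w_2$, and assume that $\tn\in L^2$ initially. Then for $\frac\sigma2\le r\le s-1$ the function $\cE_r(\tU)$ is Lipschitz in time, and
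\[
\Big|\frac d{dt}\cE_r(\tU)\Big|\le C(R)\,\cN_r(\tU)+2|\brk{\tu,\tilde w}_r| .
\]
\end{proposition}

\begin{proof}
We have $|r|\le s-1$ and $|r-\sigma|\le m-1$, so Lemma \ref{lem:skew} applies in $H^r$ with $p=s$ and in $H^{r-\sigma}$ with $p=m$. By \eqref{eq:dt}, $(\tu,\tq,\tG)$ is bounded in $H^s$ and Lipschitz in $H^{s-1}$, and $\tn$ is bounded in $H^m$ and Lipschitz in $H^{m-1}$. This justifies the computation below. With $D=\rd_t+u_1\cdot\nb$,
\begin{equation}\label{eq:diff}
\begin{aligned}
D\tq+a_1\nb\cdot\tu&=-\tu\cdot\nb q_2-\theta\tq\,\nb\cdot u_2,\\
D\tn+b_1\nb\cdot\tu&=-\tu\cdot\nb n_2-\tfrac12\tn\,\nb\cdot u_2,\\
\rd_t\tG&=M\big(b_1^2\tu+\tfrac12(b_1+b_2)\tn u_2\big),\\
D\tu+\mu a_1\nb\tq-c_KJ^{-2\sigma}(b_1\nb\tn)-\tilde w&=-\tu\cdot\nb u_2-\mu\theta\tq\,\nb q_2+\tfrac12c_KJ^{-2\sigma}(\tn\nb n_2)+\tG .
\end{aligned}
\end{equation}
By \eqref{eq:prod} and \eqref{eq:symb}, the right-hand sides have norm at most $C(R)\cN_r^{1/2}$, the second in $H^{r-\sigma}$ and the others in $H^r$. By \eqref{eq:skew} with $f=g$, the terms $u_1\cdot\nb$ contribute at most $C(R)\cN_r$ to $\frac d{dt}\cE_r$. Since $\brk{f,J^{-2\sigma}g}_r=\brk{f,g}_{r-\sigma}$, what remains of $\frac12\frac d{dt}\cE_r$ is
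\[
-\mu\Big(\brk{\tu,a_1\nb\tq}_r+\brk{a_1\nb\cdot\tu,\tq}_r\Big)
+c_K\Big(\brk{\tu,b_1\nb\tn}_{r-\sigma}+\brk{b_1\nb\cdot\tu,\tn}_{r-\sigma}\Big)+\brk{\tu,\tilde w}_r .
\]
Both brackets are bounded by $C(R)\cN_r$, again by \eqref{eq:skew}.
\end{proof}

\section{Well-posedness for the Euler--Riesz system}\label{sec:wp}

In the attractive case we must still show that $\cE_r$ controls $\cN_r$. We use two textbook facts. Let $Q$ range over the cubes $j+(-1,1)^d$, $j\in\mathbb Z^d$; on $\T^d$, take finitely many which cover a closed period cell. First, for $r\ge0$,
\[
\nrm{f}_{H^r}^2\simeq\sum_Q\nrm{f}_{H^r(Q)}^2 .
\]
Second, if $f$ takes values in a compact interval $I$ and $\Phi$ is smooth near $I$, then
\begin{equation}\label{eq:moser}
\nrm{\nb\Phi(f)}_{H^{m-1}(Q)}\le C(\Phi,I)\nrm{\nb f}_{H^{m-1}(Q)} .
\end{equation}
This is Moser's estimate $\nrm{\Phi(f)-\Phi(0)}_{H^m}\le C(\Phi,\nrm{f}_{L^\infty})\nrm{f}_{H^m}$ \cite[Theorem 2.87]{BCD}, applied to an extension of $f$ minus its mean and followed by Poincar\'e's inequality.

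\begin{lemma}\label{lem:power}
Let $\nrm{\rho}_{L^\infty}+\omega(\rho)\le L$. With constants depending on $L$,
\[
\nrm{\nb n}_{H^{m-1}}\le C\nrm{\nb q}_{H^{m-1}}\quad\text{if }1\le\gamma\le2,\qquad
\nrm{\nb n}_{H^{m-1}}\simeq\sum_{0<|\nu|\le m}\nrm{\rho^{-1/2}\rd^\nu\rho}_{L^2}\quad\text{if }m\in\mathbb N.
\]
\end{lemma}

\begin{proof}
Let $\rho_Q$ be the value of $\rho$ at the center of $Q$. Then $|\ln(\rho/\rho_Q)|\le CL$ on $Q$. Applying \eqref{eq:moser} to $\Phi(z)=\int_0^ze^{\beta y}dy$ and to its inverse, we find for each $\beta\ge0$ that
\[
\nrm{\rho^{\beta-1}\nb\rho}_{H^{m-1}(Q)}\simeq\rho_Q^\beta\,\nrm{\nb\ln\rho}_{H^{m-1}(Q)} .
\]
The choices $\beta=\frac12,\theta,1$ give
\[
\nrm{\nb n}_{H^{m-1}(Q)}\simeq\rho_Q^{1/2-\theta}\nrm{\nb q}_{H^{m-1}(Q)}\simeq\rho_Q^{-1/2}\nrm{\nb\rho}_{H^{m-1}(Q)} .
\]
Square and sum over $Q$, noting that $\theta\le\frac12$ when $\gamma\le2$.
\end{proof}

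We write $\cE_r(\nb U)=\sum_j\cE_r(\rd_jU)$, and likewise for $\cN_r$.

\begin{lemma}\label{lem:coer}
For every $L$ there is $\lambda\ge1$ such that
\[
\cN_{s-1}(\nb U)\le C\cE_{s-1}(\nb U)\qquad\text{and}\qquad\cN_{\sigma/2}(U_1-U_2)\le C\cE_{\sigma/2}(U_1-U_2)
\]
for all $U,U_1,U_2$ with finite $S$ whose densities satisfy $\nrm{\rho}_{L^\infty}+\omega(\rho)\le L$.
\end{lemma}

\begin{proof}
In the pressureless case $c_K<0$, and any $\lambda$ works. In the pressure case $dn/dq=\rho^{1/2-\theta}$ is bounded, so $|\nb n|\le C_L|\nb q|$ and $|\tn|\le C_L|\tq|$ pointwise. Also $\nrm{f}_{m-1}\simeq\nrm{f}_{H^{m-1}}+\lambda^{m-1}\nrm{f}_{L^2}$ uniformly in $\lambda$. With Lemma \ref{lem:power} we obtain
\[
\nrm{\nb n}_{m-1-\sigma}\le\lambda^{-\sigma}\nrm{\nb n}_{m-1}\le C_L\lambda^{-\sigma}\nrm{\nb q}_{m-1},\qquad
\nrm{\tn}_{-\sigma/2}\le\lambda^{-\sigma/2}\nrm{\tn}_0\le C_L\lambda^{-\sigma}\nrm{\tq}_{\sigma/2},
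\]
where $C_L$ does not depend on $\lambda$. Choose $\lambda$ with $(1+|c_K|)C_L^2\lambda^{-2\sigma}\le\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $\phi_t$ is the flow of $u$, the continuity equation reads
\begin{equation}\label{eq:flow}
\ln\rho(t,\phi_t(x))=\ln\rho_0(x)-\int_0^t(\nb\cdot u)(t',\phi_{t'}(x))\,dt'.
\end{equation}
As long as
\begin{equation}\label{eq:short}
d\int_0^t\nrm{\nb u}_{L^\infty}\,dt'\le\ln2,
\end{equation}
the integral in \eqref{eq:flow} is at most $\ln2$ in modulus and $\phi_t^{-1}$ is $2$-Lipschitz. Therefore
\begin{equation}\label{eq:L}
\nrm{\rho(t)}_{L^\infty}+\omega(\rho(t))\le L:=2\nrm{\rho_0}_{L^\infty}+2\omega(\rho_0)+2 .
\end{equation}
Fix $\lambda$ by Lemma \ref{lem:coer} for this $L$. The data satisfy $S(U_0)<\infty$. Indeed, $[n_0]_m<\infty$ by assumption or by Lemma \ref{lem:power}, so $\nb\rho_0\in H^{m-1}$. Then $G_0\in H^s$, by \eqref{eq:F} for $|\xi|\le1$ and by \eqref{eq:symb} for $|\xi|\ge1$.

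Let $P_k$ be the Fourier projection onto $|\xi|\le k$. We keep the continuity equation exact and truncate only the velocity:
\begin{equation}\label{eq:app}
\rd_t\rho+\nb\cdot(\rho u)=0,\qquad\rd_tu=P_k\cR,\qquad(u,\rho)|_{t=0}=(P_ku_0,\rho_0).
\end{equation}
Thus $u=P_ku$, and \eqref{eq:cont}--\eqref{eq:vel} hold with $w=(P_k-1)\cR$.

\medskip\noindent\textit{(i) A priori estimates.}
Let $U$ come from a solution of \eqref{eq:app} with $S(U)$ bounded, and put
\[
W=\nrm{u}_0^2+\mu\nrm{q}_0^2+\nrm{G}_0^2+\cE_{s-1}(\nb U).
\]
Apply Proposition \ref{prop:diff} with $r=s-1$ to $U(t,x+he_j)$ and $U(t,x)$. The term $\brk{\tu,\tilde w}_r$ vanishes, since its factors have disjoint Fourier supports. Integrate in time, divide by $h^2$ and let $h\to0$. The quotients $\tU/h$ converge to $\rd_jU$ in the norm $\cN_{s-1}^{1/2}$, and their norms are at most that of $\rd_jU$. Using \eqref{eq:dt} for the three $L^2$ terms, we get
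\begin{equation}\label{eq:W}
|W(t_2)-W(t_1)|\le C_1(R)|t_2-t_1|\qquad\text{whenever }S(U)\le R\text{ on }[t_1,t_2].
\end{equation}
In particular $W$ is continuous. While \eqref{eq:short} holds, \eqref{eq:L} and Lemmas \ref{lem:power} and \ref{lem:coer} give
\[
S(U)\le C_2(1+W)^{1/2}.
\]
Moreover $W(0)\le W_0$, the value of $W$ at $U_0$. None of $C_1$, $C_2$, $W_0$ depends on $k$.

Set $R=C_2(2+W_0)^{1/2}$. Choose $T>0$ so that $C_1(R)T<1$, and so that $\nrm{u}_s\le R$ implies $dT\nrm{\nb u}_{L^\infty}<\ln2$. If \eqref{eq:short} and $W\le W_0+1$ hold on $[0,t]\subset[0,T]$, then $S(U)\le R$ there, and so both inequalities are strict. By continuity, \eqref{eq:short}, \eqref{eq:L} and $S(U)\le R$ hold for all $t\le T$ at which the solution exists.

\medskip\noindent\textit{(ii) Uniqueness.}
Take two solutions of \eqref{eq:ER} with the same data, bounded in $Z^m$ on any compact time interval. For this step only, choose $\lambda$ from a common bound for $\nrm{\rho_i}_{L^\infty}+\omega(\rho_i)$. By Lemma \ref{lem:power} and the first inequality in \eqref{eq:dt}, both $S(U_i)$ are bounded. Proposition \ref{prop:diff} and Lemma \ref{lem:coer} give $\frac d{dt}\cE_{\sigma/2}(\tU)\le C\cE_{\sigma/2}(\tU)$. Hence $\tU=0$.

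\medskip\noindent\textit{(iii) Existence.}
We first solve \eqref{eq:app} for fixed $k$; in this paragraph constants depend on $k$ and $R$. Let $\delta\le1$ and $v\in C([0,\delta];P_kL^2)$ with $\nrm{v}_0\le R+1$. Define $\rho$ by \eqref{eq:flow}, and then $q,n,G$ and $\cR=\cR[v]$, with $v$ in place of $u$. All Sobolev norms of $v$ are bounded. So its flow and the inverse flow have bounded derivatives of all positive orders, and the integral in \eqref{eq:flow} is bounded in every $H^N$. It follows that $\nrm{q}_s$ and $[n]_m$ are bounded, and then so are $\nrm{G}_s$ and $\nrm{\cR[v]}_0$ by \eqref{eq:dt}. For two such fields, the $L^2$ estimate for the first three equations of \eqref{eq:diff} gives
\[
\nrm{\tq}_0+\nrm{\tn}_0+\nrm{\tG}_0\le C\sup_t\nrm{v_1-v_2}_0 .
\]
Now $b\nb n=\nb(n^2/4)$, $a\nb q$ equals $\nb(\theta q^2/2)$ or $\nb q$, and $P_k\nb$ is bounded on $L^2$. So $v\mapsto P_k\cR[v]$ is Lipschitz in $L^\infty_tL^2$. Thus $v\mapsto P_ku_0+\int_0^tP_k\cR[v]\,dt'$ is a contraction of our ball for some $\delta=\delta(k,R)$. By (i), the resulting solution still has $S\le R$ at time $\delta$. Repeating the step gives a solution $U_k$ on $[0,T]$ with $S(U_k)\le R$.

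Next let $k\to\infty$. Since $\epsilon:=s-1-\frac\sigma2>0$, \eqref{eq:dt} gives $\nrm{w_k}_{\sigma/2}\le C(R)k^{-\epsilon}$. By Proposition \ref{prop:diff}, Lemma \ref{lem:coer} and Gr\"onwall's inequality,
\[
\sup_{[0,T]}\cN_{\sigma/2}(U_k-U_l)\le C\big(\nrm{(P_k-P_l)u_0}_{\sigma/2}^2+k^{-\epsilon}+l^{-\epsilon}\big)\to0\qquad(k,l\to\infty).
\]
The functions $u_k$, $q_k$, $n_k-n_0$ and $G_k$ are bounded in $H^m$. By interpolation they converge in $C([0,T];H^{m'})$ for every $m'<m$, hence uniformly together with their gradients. By \eqref{eq:flow} and \eqref{eq:short}, the $\rho_k$ have a common positive lower bound on each compact set, so the limit density is positive. We may therefore pass to the limit in \eqref{eq:app} and in the definitions of $q$, $n$ and $G$. The limit is a classical solution of \eqref{eq:ER}. It inherits \eqref{eq:L} and $S(U)\le R$, so it lies in $L^\infty(0,T;Z^m)$.

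\medskip\noindent\textit{(iv) The classes $X^m$ and $Y^m$.}
Suppose $\nb\ln\rho_0\in L^\infty$. If $m>\frac d2+2$, then $\nb^2u$ is bounded, and \eqref{eq:flow} shows that $\nb\ln\rho$ is bounded. If $\gamma=1$ in the pressure case, then $\nb\ln\rho=\nb q$ is bounded by Sobolev embedding. On $\T^d$ we have $\rho\ge\frac12\min\rho_0>0$, so $\nb\ln\rho=2\nb n/n$ is bounded, and $H^m$ bounds for $\rho$ and for $n$ are equivalent by \eqref{eq:moser}. Finally, Lemma \ref{lem:power} bounds the weighted terms in the $X^m$ norm. This proves items 1 and 2.
\end{proof}

\section{Necessity of the two conditions}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textit{(i) The initial force.}
For a solution in $L^\infty(0,T;Z^m)$, \eqref{eq:dt} shows that $G(t)-G(0)$ is bounded in $L^2$. Integrating \eqref{eq:vel} shows that $\int_0^TG\,dt\in L^2$. Hence $G(0)\in L^2$, which is \eqref{eq:F}.

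Let $c_K\ne0$. If $0<\rho_0\in L^1\cap H^1$, then $\hat\rho_0$ is continuous and $\hat\rho_0(0)>0$. So \eqref{eq:F} holds exactly when $|\xi|^{1-2\sigma}\in L^2_{\rm loc}$, that is, when $\alpha>\frac d2-1$. In particular, for $d=2$ and $\alpha=0$ it fails for
\begin{equation}\label{eq:rho0}
\rho_0(x)=\exp\big(-\sqrt{1+|x|^2}\big),
\end{equation}
although $(0,\rho_0)$ lies in $X^m$ and, for $\gamma>1$, in $Y^m$. For $\gamma=1$, $\sigma>\frac12$ and any $d$, take instead $\rho_0=1+g$ with $g\in H^m$ small and $|\xi|^{1-2\sigma}\hat g\notin L^2$.

\medskip\noindent\textit{(ii) The gradient of $\ln\rho$.}
For $1<\gamma\le2$, every density in $Y^m$ lies in $L^1\cap H^1$. If $c_K\ne0$ and $\alpha\le\frac d2-1$, then by (i) no data satisfy \eqref{eq:F} and none has a solution. So assume that $c_K=0$ or $\alpha>\frac d2-1$. Take $\rho_0$ from \eqref{eq:rho0} and $u_0=fe_1$, with $f$ constructed as follows.

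Since $m\le\frac d2+2$, we have $\xi_1^2(1+|\xi|)^{-m}\notin L^2$, so the functional $g\mapsto\rd_1^2g(0)$ is unbounded on $H^m$. Hence there are smooth $f_j$ supported in the unit ball, and points $y_j\ne z_j$ in that ball, with
\[
\nrm{f_j}_{H^m}\le2^{-j},\qquad|\rd_1f_j(y_j)-\rd_1f_j(z_j)|\ge j|y_j-z_j| .
\]
Choose points $x_j$ at mutual distances greater than $2$ with $|x_j|\ge1+|y_j-z_j|^{-j}$, and set $f=\sum_jf_j(\cdot-x_j)\in H^m$.

Suppose that a solution exists in $L^\infty(0,T;Y^m)$. By \eqref{eq:flow} and the bound on $\nb\ln\rho$, we have $\rho+|\nb\rho|\le Ce^{-|x|}$, and the pressure force $\mu\rho^{\gamma-1}\nb\ln\rho$ decays exponentially. If $c_K\ne0$, the Riesz force is a multiple of
\[
\int_{\R^d}\frac{z}{|z|^{\alpha+2}}\big(\rho(x-z)-\rho(x)\mathbf 1_{|z|\le1}\big)\,dz=O\big((1+|x|)^{-\alpha-1}\big),
\]
and $\alpha+1>\frac12$. Thus $|\rd_t^2\phi_t(x)|\le C(1+|x|)^{-1/2}$.

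Fix $t\in(0,T)$. The function $E(x)=\phi_t(x)-x-tu_0(x)$ is then $O((1+|x|)^{-1/2})$. Its gradient is bounded and uniformly H\"older continuous, because $u$ is bounded in $H^m$. Interpolation on unit balls gives $|\nb E|\le C(1+|x|)^{-\beta}$ for some $\beta>0$. Consequently
\[
\det\nb\phi_t=1+t\,\rd_1f+O\big((1+|x|)^{-\beta}\big).
\]
On the other hand, $\det\nb\phi_t=\rho_0/\rho(t,\phi_t)$ is bounded and has a Lipschitz logarithm, so it is Lipschitz. Comparing its values at $x_j+y_j$ and $x_j+z_j$, we find for $j\ge1/\beta$ that
\[
tj|y_j-z_j|\le C|y_j-z_j|+C|x_j|^{-\beta}\le2C|y_j-z_j| .
\]
This is impossible for large $j$.
\end{proof}

\section{Conclusion}

Once $\sqrt\rho$ is carried along with the sound speed, the local theory of the Euler--Riesz system reduces to the skew-symmetry estimate \eqref{eq:skew}, used at two Sobolev levels. The restriction $\gamma\le2$ enters only in Lemmas \ref{lem:power} and \ref{lem:coer}, where it lets the sound speed dominate $\sqrt\rho$ as the density decays. Our argument does not decide what happens for $\gamma>2$ with an attractive force and a decaying density.

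\end{document}
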